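\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\chidp}{\chi_{DP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator{\df}{def}

\title{On Vizing's problem and Reed's conjecture\\ for correspondence coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing asked in 1968 how large the chromatic number of a graph of maximum degree $\Delta$ and clique number $\omega$ can be. We prove that for some $\eps>0$ and all $\omega\ge(1-\eps)(\Delta+1)$, the maximum is attained by a graph with only $\Delta+1$ vertices. This determines it exactly in terms of the Ramsey numbers $R(3,t)$. The answer is the same for the list chromatic number $\chi_\ell$ and the correspondence chromatic number $\chidp$, so both satisfy Reed's bound $(\Delta+1+\omega)/2$ in this range. We also prove that if every closed neighborhood is $(\Delta+1-b)$-colorable, then $\chidp\le\Delta+1-b+O(b^2/\Delta)$, and that this error term is needed even for ordinary coloring. Hence, for large $\Delta$, we have $\chi=\chi_\ell=\chidp$ whenever $\chidp\ge\Delta-\eps\sqrt\Delta$. These results extend theorems of Reed (1998), of Molloy and Reed (2014), and of Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik (2026), apart from the values of the constants.
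\end{abstract}

\section{Introduction}\label{sec:intro}

A graph may need many colors because one of its small parts does, or for a reason that is spread over the whole graph. \emph{When is the first reason the only possible one?} The oldest answer is due to Brooks~\cite{Bro41}: for $\Delta\ge3$, a graph of maximum degree $\Delta$ needs $\Delta+1$ colors only if it contains $K_{\Delta+1}$. Vizing~\cite{Viz68} posed the general problem of finding the best upper bound on the chromatic number $\chi$ in terms of the maximum degree $\Delta$ and the clique number $\omega$.

We study this problem when $\omega$ is close to $\Delta$. Two conjectures have guided the work in this regime. Borodin and Kostochka~\cite{BK77} conjectured that $\omega\le\Delta-1$ implies $\chi\le\Delta-1$ when $\Delta\ge9$. Reed~\cite{Ree99} proved this for large $\Delta$; see~\cite{LSWZ26,Che26} for recent improvements of the threshold. The second conjecture concerns all values of $\omega$.

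\begin{conj}[Reed~\cite{Ree98}]\label{conj:reed}
Every graph $G$ satisfies $\chi(G)\le\lceil(\Delta(G)+1+\omega(G))/2\rceil$.
\end{conj}

Reed~\cite{Ree98} proved it for large $\Delta$ and $\omega\ge(1-\eps)\Delta$, where $\eps>0$ is a small constant. When the number of colors is within about $\sqrt\Delta$ of $\Delta$, much more is known (see also~\cite{FMR05}).

\begin{theorem}[Molloy and Reed~\cite{MR14}]\label{thm:MR}
Let $\Delta$ be sufficiently large and let $c\ge\Delta-\sqrt\Delta+4$. A graph of maximum degree at most $\Delta$ is $c$-colorable if and only if each closed neighborhood induces a $c$-colorable subgraph.
\end{theorem}

Our results concern two stronger notions of coloring as well. A \emph{correspondence assignment} gives each vertex $v$ a list $L(v)$ of colors, and each edge $uv$ a matching between $\{u\}\times L(u)$ and $\{v\}\times L(v)$. The goal is to choose a color from each list so that no two chosen colors are matched. The \emph{correspondence chromatic number} $\chidp(G)$ of Dvo\v{r}\'ak and Postle~\cite{DP18} is the least $c$ such that this is always possible with lists of size $c$. If we only consider the assignments that match exactly the equal colors, we obtain the \emph{list chromatic number} $\chi_\ell(G)$. Thus $\chi\le\chi_\ell\le\chidp\le\Delta+1$.

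Much less is known for these parameters. Kelly and Postle~\cite{KP20} conjectured that Conjecture~\ref{conj:reed} holds for $\chi_\ell$. Weaker convex combinations of $\Delta+1$ and $\omega$ are known to be upper bounds, see~\cite{DelP17} for $\chi_\ell$ and~\cite{BPP22,HJK22} for $\chi$. The exact results that we are aware of stop at $\Delta-1$ colors. Choi, Kierstead and Rabern~\cite{CKR23} proved the list version of the Borodin--Kostochka conjecture for large $\Delta$, and this was recently extended as follows.

\begin{theorem}[Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik~\cite{DKM26}]\label{thm:DKM}
If $\Delta\ge3\cdot10^9$, then every graph $G$ with $\Delta(G)\le\Delta$ and $\omega(G)\le\Delta-1$ satisfies $\chidp(G)\le\Delta-1$.
\end{theorem}

We solve Vizing's problem for all three parameters in a range of $\omega$ whose length is linear in $\Delta$. Let $f(n,\omega)$ be the largest chromatic number of a graph with at most $n$ vertices and clique number at most $\omega$.

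\begin{theorem}\label{thm:vizing}
There exists $\eps_1>0$ such that if $(1-\eps_1)(\Delta+1)\le\omega\le\Delta+1$, then every graph $G$ with $\Delta(G)\le\Delta$ and $\omega(G)\le\omega$ satisfies
$$\chidp(G)\le f(\Delta+1,\omega)\le\tfrac12(\Delta+1+\omega).$$
\end{theorem}

Graphs with $\Delta+1$ vertices have maximum degree at most $\Delta$, so the bound $f(\Delta+1,\omega)$ is always attained, already by $\chi$. Since $f(\Delta+1,\Delta-1)=\Delta-1$, the case $\omega=\Delta-1$ gives Theorem~\ref{thm:DKM} for large $\Delta$.

The relevant values of $f$ were found by Bir\'o, F\"uredi and Jahanbekam~\cite{BFJ13}. Let $R^{-1}(x)$ be the largest $t$ with $R(3,t)\le x$, and let $g(k)$ be the minimum of $\sum_i(R^{-1}(2k_i+1)-1)$ over all ways to write $k$ as a sum of positive integers $k_i$. Then $g(k)=\Theta(\sqrt{k\log k})$. They proved that for $n\ge2k+3$, the least clique number of an $n$-vertex graph of chromatic number $n-k$ is $n-2k+g(k)$. Theorem~\ref{thm:vizing} therefore has the following consequence.

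\begin{corollary}
Let $k\ge0$ be an integer with $2k+1\le\eps_1(\Delta+1)$. Every graph $G$ with $\Delta(G)\le\Delta$ and $\chidp(G)\ge\Delta+1-k$ contains a clique of size $\Delta+1-2k+g(k)$. This is best possible for all such $k$ and $\Delta$.
\end{corollary}

To our knowledge, this is new even for ordinary coloring once $k$ exceeds $\sqrt\Delta$. Our second result shows that Theorem~\ref{thm:MR} holds for correspondence coloring, with a smaller constant in front of $\sqrt\Delta$, and describes what happens below that threshold. Let $\chi_N(G)=\max_v\chi(G[N[v]])$.

\begin{theorem}\label{thm:local}
There exists a constant $C$ such that for all integers $\Delta\ge1$ and $b\ge0$, every graph $G$ with $\Delta(G)\le\Delta$ and $\chi_N(G)\le\Delta+1-b$ satisfies
$$\chidp(G)\le\Delta+1-b+Cb^2/\Delta.$$
In particular, every graph $G$ with $\Delta(G)\le\Delta$ and $\chidp(G)>\Delta+2-\sqrt{\Delta/C}$ satisfies $\chi_N(G)=\chi(G)=\chi_\ell(G)=\chidp(G)$.
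\end{theorem}

The order of the error term is optimal even for $\chi$, see Section~\ref{sec:small}. For graphs with $\Delta+1$ vertices, the last assertion is due to Bernshteyn, Kostochka and Zhu~\cite{BKZ17}. They also showed that $\chi$ and $\chidp$ can differ at distance $(2+o(1))\sqrt\Delta$ from $\Delta$.

Both theorems follow from one statement, which is our main result. A proper coloring is \emph{$m$-bounded} if it uses each color at most $m$ times.

\begin{theorem}\label{thm:main}
There exists $\eps>0$ with the following property. Let $\Delta$, $k$ and $m$ be positive integers with $km\le\eps\Delta$, and let $G$ be a graph of maximum degree at most $\Delta$. If $G[N[v]]$ has an $m$-bounded $(\Delta+1-k)$-coloring for every vertex $v$, then $\chidp(G)\le\Delta+1-k$.
\end{theorem}

Theorem~\ref{thm:main} is false with $\eps=1$. We do not compute our constants, so we do not recover the numerical bounds of Theorems~\ref{thm:MR} and~\ref{thm:DKM}. The graphs $C_5\boxtimes K_t$ have $\Delta+1=3t$, $\omega=2t$ and $\chi=\lceil5t/2\rceil$, which exceeds $f(3t,2t)$ for large $t$. This suggests the following.

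\begin{question}
Does Theorem~\ref{thm:vizing} hold for every $\eps_1<1/3$ when $\Delta$ is sufficiently large?
\end{question}

We next describe the proof of Theorem~\ref{thm:main}. As in~\cite{Ree98,MR14,DKM26}, we split the graph into sparse vertices and \emph{clusters}, which are close to cliques of size $\Delta$. From Molloy and Reed~\cite{MR14} we take the general plan: color the clusters last, and make sure that no color becomes unusable on almost all of a cluster. In correspondence coloring, however, a color has no meaning outside its own list. We therefore apply the decomposition a second time, to the graph formed by the matchings. Its dense parts, which we call \emph{sheets}, play the role of colors. Three difficulties remain.

First, a cluster may have fewer sheets than there are colors in a list, and we have no color to spare. We make up the exact shortfall with colors that lie in no sheet. A greedy choice finds almost enough of them. The rest come from exchanging one color for two, as in Fajtlowicz's bound on the independence number~\cite{Faj78}.

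Second, the vertices of a class of the given $m$-bounded coloring should share a sheet, but their matchings may disagree so much that together they ruin other sheets. We show that a vertex responsible for much disagreement can be colored at no cost, outside all sheets or in a sheet used by another vertex.

Third, when $k$ is linear in $\Delta$, independent random choices can ruin a constant fraction of the sheets. We prevent this by a selection lemma, proved by the counting method of Rosenfeld~\cite{Ros20} (see also~\cite{WW22}). In the end, the uncolored vertices of all clusters are matched to the unused sheets at once, by the switching argument of Erd\H{o}s and Spencer~\cite{ES91}.

Section~\ref{sec:prelim} contains the tools, including the selection lemma. In Section~\ref{sec:small} we derive Theorems~\ref{thm:vizing} and~\ref{thm:local} from Theorem~\ref{thm:main} and give the examples. Section~\ref{sec:decomp} constructs the clusters and the sheets, and Section~\ref{sec:prob} constructs the coloring.

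\section{Definitions and Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a set $A$ of vertices, $\deg_A x$ is the number of neighbors of $x$ in $A$, and $\|A\|$ is the number of edges with both ends in $A$. A vertex is \emph{universal} if it has no non-neighbor other than itself. For a real function $w$ and a set $A$, we write $w(A)=\sum_{x\in A}w(x)$.

\subsection{Correspondence coloring}

To prove $\chidp(G)\le c$, we may assume that the lists are pairwise disjoint, that they have size exactly $c$, and that all matchings are perfect. The elements of the lists are called \emph{nodes}, and $L(A)$ is the union of the lists of the vertices in $A$. The \emph{cover} $H$ is the graph on the nodes formed by all the matchings. A node of $L(v)$ has exactly one neighbor in the list of each neighbor of $v$. In particular, $\Delta(H)=\Delta(G)$, and \emph{distinct nodes of one list have disjoint neighborhoods}.

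A \emph{partial coloring} is an independent set $\psi$ of $H$ with at most one node in each list. It \emph{colors} the vertices whose lists it meets, and it \emph{blocks} the nodes that have a neighbor in $\psi$. Our goal is to color all vertices.

\subsection{Probabilistic tools}

We use the Chernoff bounds for sums of independent random variables with values in $[0,1]$, see~\cite{MR02}. We also use the following union bound. If elements are sampled independently and the expected number of sampled elements is at most $\lambda$, then
\begin{equation}\label{eq:poisson}
\Pr[\text{at least $q$ elements are sampled}]\le\lambda^q/q!\le(e\lambda/q)^q.
\end{equation}

\begin{theorem}[Lopsided Local Lemma~\cite{ES91}]\label{thm:LLL}
Let $\EE$ be a finite set of events and let $d\ge1$. Suppose that each $A\in\EE$ has a set $\EE_A\subseteq\EE$ of at most $d$ events such that $\Pr[A\mid\text{no event of $\EE'$ occurs}]\le\frac1{4d}$ for every $\EE'\subseteq\EE\setminus\EE_A$ for which this is defined. Then with positive probability no event of $\EE$ occurs.
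\end{theorem}

The next statement is a special case of the convex distance inequality.

\begin{theorem}[Talagrand~\cite{Tal95}]\label{thm:tal}
Let $R$ be a random subset of a finite set, with the elements sampled independently, and let $\mathcal A$ and $\mathcal B$ be families of subsets. Let $s,t>0$. Suppose that every $B\in\mathcal B$ has a subset $W$ of size at most $s$ such that $|W\setminus A|\ge t$ for all $A\in\mathcal A$. Then $\Pr[R\in\mathcal A]\Pr[R\in\mathcal B]\le\exp(-t^2/(4s))$.
\end{theorem}

\subsection{Balanced selections}

Let $\mu$ and $w$ be non-negative functions on a finite set, let $\langle\mu,w\rangle=\sum_o\mu(o)w(o)$, and let $\tau,\rho>0$. For an integer $r\ge1$, the \emph{bucket of level $r$} of $w$ is
$$B=\{o:4^{-r}\tau<w(o)\le4^{1-r}\tau\},$$
and its \emph{capacity} is $q=2^r+\lfloor\mu(B)/\rho\rfloor$. Note that $\mu(B)\le\rho q$. Summing $4^{1-r}\tau q$ over all levels gives the following.

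\begin{observation}\label{obs:buckets}
If a set exceeds the capacity of no bucket of $w$, then its elements $o$ with $w(o)\le\tau$ have total weight at most $4\tau+4\langle\mu,w\rangle/\rho$.
\end{observation}

Consider a finite set of \emph{tasks}. Each task has its own finite set of \emph{options} with a probability distribution, and we write $\mu(o)$ for the probability of an option $o$. Some pairs of options of distinct tasks \emph{conflict}. A \emph{selection} is a set of pairwise non-conflicting options of distinct tasks; it \emph{serves} these tasks. Let $\WW$ be a finite family of non-negative weight functions on the options. A selection is \emph{$\tau$-balanced} if for each $w\in\WW$, it has at most one option of weight more than $\tau$, and its options of weight at most $\tau$ have total weight at most $8\tau$.

\begin{lemma}\label{lem:select}
Let $0<\beta,\tau\le1$. Suppose that
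\begin{itemize}
\item[(a)] $\sum_{w\in\WW}w(o)\le3$ for every option $o$,
\item[(b)] $\langle\mu,w\rangle\le\beta^2\tau^2/100$ for every $w\in\WW$, and
\item[(c)] for every $\tau$-balanced selection and every task that it does not serve, the options of this task that conflict with no selected option have total probability at least $\beta$.
\end{itemize}
Then some $\tau$-balanced selection serves all tasks.
\end{lemma}

\begin{proof}
Form the buckets of all $w\in\WW$ with $\rho=\beta^2\tau/100$. For each $w$, add the bucket $\{o:w(o)>\tau\}$ of level $0$ and capacity $1$. By (b), its measure is at most $\rho$. Thus a bucket $B$ of level $r\ge0$ and capacity $q$ always satisfies $q\ge2^r$ and $\mu(B)\le\rho q$. Call a selection \emph{good} if it exceeds no capacity. Good selections are $\tau$-balanced by Observation~\ref{obs:buckets}, and their subsets are good.

The \emph{mass} of a selection is the product of the probabilities of its options. For a set $A$ of tasks, let $Z(A)$ be the total mass of the good selections that serve exactly $A$. Since $Z(\emptyset)=1$, it suffices to prove that $Z(A\cup\{i\})\ge\frac\beta2Z(A)$ for every task $i\notin A$. We use induction on $|A|$.

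Choose a good selection serving exactly $A$ at random, with probability proportional to its mass. By the induction hypothesis, removing $q$ tasks from $A$ multiplies $Z$ by at most $(2/\beta)^q$. Hence the selection contains given distinct options $o_1,\ldots,o_q$ with probability at most $\prod_j(2\mu(o_j)/\beta)$. A bucket $B$ of level $r$ and capacity $q$ is therefore full with probability at most
$$\frac{(2\mu(B)/\beta)^q}{q!}\le x^q\le x^{r+1},\qquad\text{where }x=\frac{2e\rho}\beta\le0.06\beta\tau.$$
By (a), an option lies in at most $3\cdot4^r/\tau$ buckets of level $r$. It lies in a full bucket with probability at most $\frac3\tau\sum_{r\ge0}4^rx^{r+1}\le\beta/2$. Together with (c), the options of $i$ that extend our selection to a good one have expected total probability at least $\beta/2$. This is the required inequality.
\end{proof}

\section{Colorings of small graphs}\label{sec:small}

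We start with three facts on graphs whose chromatic number is close to their order.

\begin{observation}\label{obs:split}
A $c$-colorable graph with at most $c+b$ vertices has an $m$-bounded $(c+\lfloor b/m\rfloor)$-coloring.
\end{observation}

\begin{proof}
We may assume that there are more than $c$ vertices, and take a coloring with exactly $c$ non-empty classes. Then $\sum_S(|S|-1)\le b$, where $S$ runs over the classes. Split each $S$ into $1+\lfloor(|S|-1)/m\rfloor$ parts of size at most $m$.
\end{proof}

\begin{lemma}\label{lem:konig}
Let $F$ be a graph with $n$ vertices whose complement has matching number $\nu<n/3$. There is a set $X\subseteq V(F)$ such that $F-X$ has at least $n-3\nu$ universal vertices, and every proper coloring of $F-X$ extends to $F$ by giving the vertices of $X$ the colors of distinct universal vertices of $F-X$.
\end{lemma}

\begin{proof}
Let $Y$ be the vertex set of a maximum matching of the complement. Then $Q=V(F)\setminus Y$ is a clique. By K\H{o}nig's theorem, the bipartite graph of non-edges between $Y$ and $Q$ has a matching $M$ and a vertex cover $X\cup Q'$ of the same size, where $X\subseteq Y$ and $Q'\subseteq Q$. The vertices of $Q\setminus Q'$ are universal in $F-X$, and there are at least $n-2\nu-|M|\ge n-3\nu$ of them. Each of them has a color of its own in any proper coloring of $F-X$. Finally, $M$ matches $X$ into $Q\setminus Q'$.
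\end{proof}

\begin{lemma}\label{lem:triples}
Let $n=\omega+b$, where $b\ge0$ and $\omega\ge3b+2$. Every graph with at most $n$ vertices and clique number at most $\omega$ has a $3$-bounded $f(n,\omega)$-coloring.
\end{lemma}

\begin{proof}
We first show that $f(n'+3,\omega)\ge f(n',\omega)+1$ for $0\le n'\le n$. This is clear if $n'<\omega$. Otherwise, let $F$ attain $f(n',\omega)$. Since $\chi(F)\ge\omega$, the graph $F$ has at least $\omega$ vertices and its complement has matching number at most $b$. By Lemma~\ref{lem:konig}, $F$ has an induced subgraph with the same chromatic number and with two universal vertices. Replace these two vertices by a $5$-cycle joined to all remaining vertices. This adds three vertices, keeps the clique number, and raises the chromatic number by one.

Now remove independent triples from the given graph as long as possible, say $j$ times. The rest has a coloring with $f(n-3j,\omega)\le f(n,\omega)-j$ colors, and its classes have size at most two. Use one more color for each triple.
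\end{proof}

In the next two proofs, $\eps$ is the constant from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:vizing}]
Let $\eps_1=\min(\eps/6,1/10)$, $n=\Delta+1$ and $b=n-\omega$. A maximal matching in the complement of a graph leaves a clique uncovered, so $f(n,\omega)\le(n+\omega)/2$. The other inequality is trivial if $b=0$. Otherwise, $k=n-f(n,\omega)$ satisfies $1\le k\le b\le\eps\Delta/3$, and $\omega\ge9b$. By Lemma~\ref{lem:triples}, Theorem~\ref{thm:main} applies with $m=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $C=2/\eps$. If $b=0$ or $b>\eps\Delta$, the claimed bound is at least $\Delta+1$. Otherwise, let $m=\lfloor\eps\Delta/b\rfloor\ge\eps\Delta/(2b)$ and $k=b-\lfloor b/m\rfloor\ge b-Cb^2/\Delta$. We may assume $k\ge1$, and then Observation~\ref{obs:split} and Theorem~\ref{thm:main} give $\chidp(G)\le\Delta+1-k$. For the last assertion, if $\chi_N(G)<\chidp(G)$, then the bound with $b=\Delta+2-\chidp(G)$ gives a contradiction.
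\end{proof}

We finish the section with two examples. The first is a variant of a construction from~\cite{EHK98}, and shows that Theorem~\ref{thm:main} fails for $\eps=1$. Let $\sqrt\Delta\le k\le\Delta/2$, $c=\Delta+1-k$ and $m=\lceil c/k\rceil$, so that $2\le m\le k$ and $km\le\Delta$. Join an independent set $S$ of size $m$ completely to a clique of size $c-1$. Add a clique of size $c$ and give each of its vertices one neighbor in $S$, using each vertex of $S$ at most $k$ times. The maximum degree is at most $\Delta$, and every closed neighborhood has an $m$-bounded $c$-coloring. A $c$-coloring of the whole graph would be constant on $S$ and would leave only $c-1$ colors for the second clique.

The second example concerns Theorem~\ref{thm:local}. Let $100\sqrt\Delta\le b\le\Delta/2$, $m=\lceil5\Delta/b\rceil$ and $r=\lfloor b/(2m)\rfloor=\Omega(b^2/\Delta)$. Take $2\Delta+2$ copies of the complete $(\Delta+1-b)$-partite graph whose first $r$ parts have size $m$ and whose other parts have size one. For each $i\le r$, join the $i$-th parts of every two copies by one edge. Spread the ends evenly, so that each vertex gets at most $b/2$ new edges. The resulting graph has maximum degree at most $\Delta$ and $\chi_N\le\Delta+1-b$. In a coloring with at most $\Delta+1$ colors, at most half of the $i$-th parts are monochromatic, for each $i\le r$. Hence some copy uses at least $\Delta+1-b+r/2$ colors.

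\section{Sparse-dense decomposition}\label{sec:decomp}

From now on, we fix $G$, $\Delta$, $k$ and $m$ as in Theorem~\ref{thm:main}, and a cover $H$ with lists of size $c=\Delta+1-k$. We may assume $m\ge2$, at the cost of halving $\eps$. By Observation~\ref{obs:split}, we may also assume $m\le k+1$, and so $m^2\le2\eps\Delta$.

We choose a small absolute constant $\delta>0$, and then choose $\eps$ small in terms of $\delta$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on neither of them, while those in $O_\delta(\cdot)$ may depend on $\delta$. By $o(1)$ we mean a quantity that tends to $0$ as $\eps\to0$ with $\delta$ fixed, uniformly in everything else. Note that $\Delta\ge1/\eps$. Let
$$\eta=\sqrt\eps/m,\qquad\zeta=\eta^{1/10},\qquad\xi=\zeta^3.$$
Then
\begin{equation}\label{eq:param}
m\eta=o(1),\qquad k=o(\eta\Delta),\qquad\eta\Delta\ge\sqrt{\Delta/2}.
\end{equation}

\subsection{Clusters and sheets}

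The \emph{sparsity} of a vertex $x$ in a graph $F$ of maximum degree at most $\Delta$ is $\spa_F(x)=\Delta^2/2-\|N(x)\|$. The following is a version of Reed's decomposition~\cite{Ree98,MR02}. We include a proof because we need the precise form of (c).

\begin{lemma}\label{lem:decomp}
Let $a>0$ be smaller than a suitable absolute constant, and let $F$ have maximum degree at most $\Delta$. There is a family of pairwise disjoint sets $D\subseteq V(F)$ such that
\begin{itemize}
\item[(a)] each set $D$ has size $(1+O(a))\Delta$ and satisfies $\sum_{y\in D}(\Delta-\deg_Dy)=O(a\Delta^2)$,
\item[(b)] a vertex $y$ of $F$ belongs to $D$ if and only if $\deg_Dy\ge\frac34\Delta$, and
\item[(c)] each vertex $x$ with $\spa_F(x)\le a\Delta^2$ belongs to one of the sets, and this set contains all but $O(\spa_F(x)/\Delta)$ neighbors of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ have sparsity $\sigma\le a\Delta^2$, and let $N=N(x)$. Then $|N|\ge(1-2a)\Delta$ and $\sum_{y\in N}(\Delta-\deg_Ny)\le2\sigma$. Hence the set $N'$ of vertices $y\in N$ with $\deg_Ny\ge0.9\Delta$ omits at most $20\sigma/\Delta$ vertices of $N$. Also, at most $4a\Delta$ vertices outside $N$ have at least $\Delta/2$ neighbors in $N$. Start with $N'$ and, while possible, add a vertex with at least $\frac34\Delta$ neighbors in the current set. By induction, every vertex added from outside $N$ is one of those at most $4a\Delta$ vertices. The resulting set $D_x$ satisfies (a) and (b), and it satisfies (c) for $x$.

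It remains to show that two such sets $D_x$ and $D_z$ are equal if they intersect. By (b), a common vertex has at least $\Delta/2$ neighbors in $D_x\cap D_z$. Averaging (a) over the intersection, we find a vertex with $(1-O(a))\Delta$ neighbors in $D_x\cap D_z$. It follows that $|N\setminus D_z|=O(a\Delta)$. By (b), the set $D_z$ contains $N'$, and then every vertex added to $N'$. Thus $D_x\subseteq D_z$, and equality follows by symmetry.
\end{proof}

Call a vertex $v$ of $G$ \emph{dense} if $\sum_{x\in L(v)}\spa_H(x)\le\eta\Delta^2c$. Since $\spa_G(v)\le\spa_H(x)$ for all $x\in L(v)$, a dense vertex has $\spa_G(v)\le\eta\Delta^2$. Apply Lemma~\ref{lem:decomp} to $G$ with $a=\eta$. The resulting sets that contain a dense vertex are the \emph{clusters}. Every dense vertex is in a cluster. A cluster has $(1+O(\eta))\Delta$ vertices and diameter at most two, and $O(\eta\Delta^2)$ edges leave it.

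For each cluster $K$, apply Lemma~\ref{lem:decomp} to $H[L(K)]$ with $a=\delta^3$. The resulting sets are the \emph{sheets} of $K$, and $s_K$ is their number. A node of $L(K)$ that lies in no sheet is \emph{free}. The \emph{deficit} of a node $x$ in a sheet $\Gamma$ is $\df(x)=\Delta-\deg_\Gamma x$. For a free node $x$, we put $\df(x)=\Delta$.

\begin{lemma}\label{lem:sheets}
Let $K$ be a cluster.
\begin{itemize}
\item[(a)] Each sheet $\Gamma$ of $K$ has at most one node in each list, and $|K|-|\Gamma|=O(\delta^3\Delta)$.
\item[(b)] There are $O(\delta^3\Delta^2)$ edges of $H$ leaving $\Gamma$, and $O(\eta\Delta^2)$ of them end outside $L(K)$.
\item[(c)] A node of $H$ belongs to $\Gamma$ if and only if it has at least $\frac34\Delta$ neighbors in $\Gamma$.
\item[(d)] Every free node $x\in L(K)$ satisfies $\|N(x)\cap L(K)\|<(\frac12-\delta^3)\Delta^2$.
\item[(e)] We have $\df(L(K))=O_\delta(\eta\Delta^3)$, $\sum_\Gamma(|K|-|\Gamma|)=O_\delta(\eta\Delta^2)$ and $s_K=c+O_\delta(\eta\Delta)$, where the sum is over the sheets of $K$.
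\end{itemize}
\end{lemma}

\begin{proof}
Two nodes of one list have disjoint neighborhoods, so they cannot both have $\frac34\Delta$ neighbors in $\Gamma$. The rest of (a)--(d) follows from the two applications of Lemma~\ref{lem:decomp}. For (c), note that a node outside $L(K)$ has fewer than $\frac34\Delta$ neighbors in all of $L(K)$.

For (e), let $v\in K$ be dense, and let $\sigma(x)$ be the sparsity of $x\in L(v)$ in $H[L(K)]$. Only $O(\eta\Delta)$ neighbors of $v$ lie outside $K$, so $\sum_{x\in L(v)}\sigma(x)=O(\eta\Delta^3)$. Hence all but $O_\delta(\eta\Delta)$ nodes $x\in L(v)$ have $\sigma(x)\le\delta^3\Delta^2$. By Lemma~\ref{lem:decomp}(c), each of them lies in a sheet that spans at least $\Delta^2/2-O(\sigma(x))$ edges. These sheets are distinct by (a). Therefore
$$\df(L(K))=c|K|\Delta-2\sum_\Gamma\|\Gamma\|\le c|K|\Delta-c\Delta^2+O_\delta(\eta\Delta^3)=O_\delta(\eta\Delta^3).$$
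Every $x\in\Gamma$ satisfies $|K|-|\Gamma|\le\df(x)+O(\eta\Delta)$. Averaging over $x\in\Gamma$ and summing over the $O(\Delta)$ sheets gives the second estimate. There are $O_\delta(\eta\Delta^2)$ free nodes, so $s_K|K|=c|K|+O_\delta(\eta\Delta^2)$, which gives the third.
\end{proof}

For $v\in K$, let $\phi(v)=\df(L(v))/\Delta^2$. Then $\phi(K)=O_\delta(\eta\Delta)$. The list of $v$ contains at most $\phi(v)\Delta$ free nodes, and the deficit of each of its nodes is at least the number of neighbors of $v$ outside $K$. This gives the following.

\begin{observation}\label{obs:phi}
A vertex $v\in K$ has at most $2\phi(v)\Delta$ neighbors outside $K$, and at most $\phi(v)\Delta+O_\delta(\eta\Delta)$ sheets of $K$ are disjoint from $L(v)$.
\end{observation}

\subsection{Classes and pools}

The next lemma is the only place where the hypothesis on the neighborhoods is used.

\begin{lemma}\label{lem:classes}
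Each cluster $K$ can be partitioned into at most $c$ independent sets of size at most $m$, so that the sets of size at least two cover $O(\eta\Delta)$ vertices.
\end{lemma}

\begin{proof}
Let $b=|K|-c=O(\eta\Delta)$. If $b\le0$, or if the complement of $G[K]$ has a matching of size $b$, then singletons and pairs suffice. Otherwise, let $X$ be given by Lemma~\ref{lem:konig} for $G[K]$. The graph $G[K]-X$ has a universal vertex, so it lies in a closed neighborhood and has an $m$-bounded $c$-coloring. Its extension to $K$ is still $m$-bounded, as $m\ge2$. Split classes until exactly $c$ are non-empty. The classes of size at least two then cover at most $2b$ vertices.
\end{proof}

We fix such a partition and call its parts the \emph{classes} of $K$. A vertex $v\in K$ is \emph{exceptional} if $\phi(v)\ge\delta^2$, or if its class has size at least two and $\phi(v)\ge\delta^2/m$. It is \emph{ordinary} if it is not exceptional and its class is $\{v\}$. All but $O_\delta(\eta\Delta)$ vertices of $K$ are ordinary.

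Let $t_K=\max(0,c-s_K)=O_\delta(\eta\Delta)$. By Lemma~\ref{lem:sheets}(a), the list of every vertex of $K$ has at least $t_K$ free nodes. If $t_K>0$, choose exactly $t_K$ free nodes from the list of each ordinary vertex $v\in K$ with $\phi(v)\le\xi$. The chosen nodes form the \emph{pool} $P_K$. Since $\eta=o(\xi)$, we have $|P_K|=t_Kn_K$ for some $n_K=(1+o(1))\Delta$. Each node of $P_K$ has at most $2\xi\Delta$ neighbors outside $L(K)$.

For a sheet $\Gamma$ and a pool $P=P_K$, we define weight functions on the nodes of $H$ by
$$w_\Gamma(y)=\begin{cases}\deg_\Gamma y/\Delta&\text{if }y\notin\Gamma,\\0&\text{otherwise,}\end{cases}\qquad w_P(y)=\begin{cases}\deg_Py/|P|&\text{if }y\notin L(K),\\0&\text{otherwise.}\end{cases}$$
A partial coloring $\psi$ disjoint from $\Gamma$ blocks at most $w_\Gamma(\psi)\Delta$ nodes of $\Gamma$. Similarly, at most $w_P(\psi)|P|$ nodes of $P$ are blocked from outside $K$. We have
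\begin{equation}\label{eq:weights}
w_\Gamma(y)<\tfrac34,\qquad w_\Gamma(V(H))=O(\delta^3\Delta),\qquad w_P(V(H))\le2\xi\Delta.
\end{equation}

\section{Probabilistic analysis}\label{sec:prob}

A vertex that lies in no cluster is \emph{attached} if it has at least $\zeta\Delta$ neighbors in the union of the clusters, and \emph{remote} otherwise. We color the remote vertices first, and then $t_K$ vertices of each cluster $K$ from its pool. Next come the attached vertices, and then the vertices of the clusters that are not ordinary. The remaining vertices are colored last.

\subsection{Remote vertices}

Let $X$ be the set of remote vertices. In this subsection, $\WW$ consists of all functions $w_\Gamma$ and $w_P$. The sheets and the pools are pairwise disjoint. Hence for all $v\in X$, $y\in L(v)$ and $w\in\WW$,
\begin{equation}\label{eq:remote}
\sum_{w'\in\WW}w'(y)\le2\zeta,\qquad w(L(v))\le2\zeta,\qquad w(L(X))\le2\xi\Delta.
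\end{equation}
We say that an event is \emph{almost sure} if it fails with probability $\exp(-\Omega(\log^2\Delta))$.

The first step is the usual random partial coloring of sparse vertices~\cite{MR02,BPP22}, with an extra rule that keeps the weights small. Atypical outcomes are treated in the spirit of Bruhn and Joos~\cite{BJ18}.

\begin{lemma}\label{lem:surplus}
There exist $\gamma=\Theta(\eta)$ and a partial coloring $\psi_0\subseteq L(X)$ such that $w(\psi_0)=o(1)$ for all $w\in\WW$ and the following holds. If $v\in X$ is uncolored, has $\ell(v)$ unblocked nodes and has $d(v)$ uncolored neighbors in $X$, then $\ell(v)\ge\Delta/2$ and $\ell(v)\ge d(v)+\gamma\Delta$.
\end{lemma}

\begin{proof}
Let $p>0$ be a small absolute constant and let $\gamma=p^2\eta/10$. Sample each node of $L(X)$ independently with probability $p/\Delta$. Form the buckets of all $w\in\WW$ on the set $L(X)$, with $\mu=p/\Delta$, $\tau=2\zeta$ and $\rho=p$. By~\eqref{eq:remote}, a node lies in at most $4^r$ buckets of level $r$.

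\emph{Discard} a sampled node if its list or its neighborhood contains another sampled node, or if it lies in a bucket whose capacity is exceeded by the sample. The remaining sampled nodes form a partial coloring $\psi_0$. Observation~\ref{obs:buckets} gives $w(\psi_0)\le8\zeta+8\xi$ for all $w\in\WW$.

Fix $v\in X$ and let $a=\deg_Xv$. The outcome for $v$ depends only on the lists of vertices at distance at most five from $v$. By Theorem~\ref{thm:LLL}, it suffices to show that both inequalities for $v$ are almost sure. The first one follows from the Chernoff bound. For the second, let $D$ be the number of nodes of $L(v)$ with at least two neighbors in $\psi_0$. Then
$$\ell(v)-d(v)\ge c-a+D.$$
If $a\le(1-\eta/4)\Delta$, we are done by~\eqref{eq:param}. Assume the opposite.

A \emph{pair at $x\in L(v)$} consists of two non-adjacent neighbors of $x$ in $L(X)$. There are at least $\binom a2-\Delta^2/2+\spa_H(x)\ge\spa_H(x)-\eta\Delta^2/2$ pairs at $x$. As $v$ is not dense, there are at least $\eta\Delta^2c/2$ pairs in total. The expected number $\lambda$ of sampled pairs is thus at least $p^2\eta c/2=\Omega(\sqrt\Delta)$.

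Let $Y$ be the number of nodes of $L(v)$ with a sampled pair. Let $Z$ be the number of those with a sampled pair that contains a discarded node. Then $D\ge Y-Z$. Considering the events that exactly two neighbors of $x$ are sampled, we see that $\mathbb E[Y]\ge(1-p)\lambda$. The nodes of $L(v)$ have disjoint neighborhoods, so $Y$ is a sum of independent indicators. Hence $Y\ge\lambda/2$ almost surely.

\begin{claim}
Almost surely, $Z<\lambda/4$.
\end{claim}

\begin{proof}[Proof of claim]
Condition on a pair $\{y,y'\}$ being sampled. Another node in the list or the neighborhood of $y$ is sampled with probability at most $2p$. A bucket of capacity $q$ is exceeded only if at least $q-1$ of its nodes other than $y$ and $y'$ are sampled. By~\eqref{eq:poisson}, this has probability at most $(2ep)^{q-1}$. So $y$ is discarded with probability at most $2p+\sum_{r\ge1}4^r(2ep)^{2^r-1}=O(p)$. For small $p$ we get $\mathbb E[Z]\le\lambda/16$. The family $\mathcal A$ of samples with $Z\le\lambda/8$ therefore has probability at least $1/2$.

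Call a bucket \emph{small} if its capacity is at most $\log^2\Delta$. A node lies in $O(\log^4\Delta)$ small buckets. Consider the nodes of the vertices at distance at most five from $v$, and the polynomially many lists, neighborhoods and buckets of these nodes. A sample is \emph{typical} if it has at most $\log^2\Delta$ nodes in each of these lists, neighborhoods and small buckets, and exceeds the capacity of none of the remaining buckets among them. By~\eqref{eq:poisson}, the sample is almost surely typical.

Let $\mathcal B$ be the family of typical samples with $Z\ge\lambda/4$, and take one of them. Each node $x$ counted by $Z$ has a certificate of at most $\log^2\Delta+2$ sampled nodes: a pair at $x$, and the nodes that cause one of its members to be discarded. Every sample containing this certificate counts $x$ in $Z$. Let $W$ be the union of the certificates of $\lceil\lambda/4\rceil$ such nodes, so that $|W|\le\lambda\log^2\Delta$.

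If $z$ is in the certificate of $x$, then $x$ is adjacent to $z$ or to a sampled node that shares a list, an edge or a small bucket with $z$. Every node has at most one neighbor in $L(v)$. Hence $z$ is in at most $\log^7\Delta$ of the certificates. A sample in $\mathcal A$ contains at most $\lambda/8$ whole certificates, so it misses at least $\lambda/(8\log^7\Delta)$ nodes of $W$. By Theorem~\ref{thm:tal}, the probability of $\mathcal B$ is at most $2\exp(-\lambda/(256\log^{16}\Delta))$.
\end{proof}

Thus almost surely $\ell(v)-d(v)\ge\lambda/4-k\ge\gamma\Delta$.
\end{proof}

The rest of $X$ could now be colored greedily. To control the weights, we color it in parts of decreasing size, so that only few vertices have to choose from short lists.

\begin{lemma}\label{lem:remote}
There is a partial coloring $\psi_1$ that colors exactly the remote vertices and satisfies $w(\psi_1)=o(1)$ for all $w\in\WW$.
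\end{lemma}

\begin{proof}
Start with $\psi_0$ from Lemma~\ref{lem:surplus}, and let $T=\lceil\log_2(1/\gamma)\rceil$. Put each uncolored vertex of $X$ independently into one of the parts $X_1,\ldots,X_T$. Use probability $2^{-i}$ for $X_i$ with $i<T$, and $2^{1-T}$ for $X_T$. We have $\gamma\xi\Delta=\Omega(\Delta^{1/3})$ by~\eqref{eq:param}. So by~\eqref{eq:remote}, the Chernoff bounds and Theorem~\ref{thm:LLL}, we can ensure the following for all $i$, all uncolored $v\in X$ and all $w\in\WW$:
\begin{itemize}
\item the number $d_i(v)$ of neighbors of $v$ in $X_i$ is at most $2^{2-i}\Delta$,
\item if $i<T$, then $v$ has at least $2^{-i-1}d(v)-\gamma\Delta/2$ neighbors in $X_{i+1}\cup\dots\cup X_T$, and
\item $w(L(X_i))\le2^{3-i}\xi\Delta$.
\end{itemize}

We color the parts in order. Consider $v\in X_i$ when the earlier parts have been colored. If $i<T$, then the number of unblocked nodes of $v$ exceeds $d_i(v)$ by at least
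$$\ell(v)-d(v)+2^{-i-1}d(v)-\gamma\Delta/2\ge2^{-i-1}\ell(v)\ge2^{-i-2}\Delta.$$
If $i=T$, the excess is at least $\gamma\Delta\ge2^{-i-2}\Delta$. Let $v$ be a task whose options are exactly $d_i(v)+\lceil2^{-i-2}\Delta\rceil$ of its unblocked nodes, with the uniform distribution. Adjacent nodes conflict.

Condition (c) of Lemma~\ref{lem:select} holds with $\beta=1/17$, and $\langle\mu,w\rangle\le32\xi=o(\zeta^2)$ for all $w\in\WW$. Hence the lemma applies with $\tau=2\zeta$. No option has weight more than $\tau$, so coloring $X_i$ adds at most $16\zeta$ to each weight. Finally, $16\zeta T=O(\zeta\log(1/\eta))=o(1)$.
\end{proof}

\subsection{Coloring from the pools}

We now make up for the missing sheets.

\begin{lemma}\label{lem:pool}
The partial coloring $\psi_1$ can be extended to a partial coloring $\psi_2$ by adding exactly $t_K$ nodes of each pool $P_K$, so that $w_\Gamma(\psi_2)\le0.86$ for every sheet $\Gamma$, and every attached vertex has at least $\zeta\Delta/2$ uncolored neighbors in clusters.
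\end{lemma}

\begin{proof}
Let $\theta=\delta^4$. Consider a cluster $K$ with a pool, and write $P$, $t$ and $n$ for $P_K$, $t_K$ and $n_K$. A node $y$ is \emph{heavy} for a sheet $\Gamma$ if $w_\Gamma(y)>\delta$. By~\eqref{eq:weights}, only $O(\delta^2\Delta)\le\delta\Delta/2$ nodes are heavy for $\Gamma$. A node of $P$ can be heavy only for sheets of $K$.

Let $J$ be the graph on $P$ in which two nodes are adjacent if they are adjacent in $H$, lie in the same list, or are heavy for the same sheet. If $x\in P$ is heavy for $j$ sheets, then at least $j\delta\Delta$ of its neighbors in $H$ lie outside $P$. Hence $|N_J[x]|\le\Delta+t-j\delta\Delta/2$, and so
\begin{equation}\label{eq:J}
|N_J[x]|\le(1+\theta)n,\qquad\text{and}\qquad|N_J[x]|\le(1-\delta/3)n\quad\text{if $x$ is heavy for some sheet.}
\end{equation}

We proceed in rounds, in all pools simultaneously. Let $I$ be the set of currently chosen nodes of $P$, initially empty. The pool takes part in a round as long as $r=t-|I|$ is positive. Let $B$ be the set of nodes of $P$ blocked from outside $K$. We maintain that at the start of each such round, $I$ is independent in $J$ and $|B|\le\theta tn$. Let $A=P\setminus(B\cup N_J[I])$. By~\eqref{eq:J},
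\begin{equation}\label{eq:A}
|A|\ge(r-2\theta t)n.
\end{equation}
In each round we create some tasks for $P$. Their options consist of one or two nodes of $P\setminus B$ and are distributed uniformly. They will have the following two properties.
\begin{itemize}
\item[(P1)] The options containing a given node have total probability at most $4/\Delta$, summed over all tasks.
\item[(P2)] Suppose that some tasks of $P$ are served and at most $8\delta\theta tn$ further nodes of $P$ are forbidden. Then for each unserved task of $P$, at least half of the options avoid both the conflicts and the forbidden nodes.
\end{itemize}

\emph{Greedy rounds.} Suppose that $|A|\ge\theta tn$. Then $rn\le3|A|$ by~\eqref{eq:A}. Create $\min(r,\lceil|A|/(4n)\rceil)$ tasks, each having the nodes of $A$ as options. Equal or $J$-adjacent nodes conflict, and the selected nodes will be added to $I$. Property (P1) holds since $r/|A|\le3/n$. Property (P2) holds since at most $(1+\theta)|A|/4+8\delta|A|$ options are excluded.

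\emph{Exchange rounds.} Suppose that $|A|<\theta tn$. Then $r<3\theta t$ by~\eqref{eq:A}. The sets $N_J[x]$ for $x\in I$ cover at least $(1-2\theta)tn$ nodes, and their sizes sum to at most $(1+\theta)tn$. So at most $3\theta tn$ nodes are covered more than once, and at least $(1-6\theta)tn$ nodes of $P\setminus B$ are covered exactly once. Let $A_x$ be the set of the latter nodes in $N_J[x]$.

The non-negative numbers $(1+\theta)n-|A_x|$ sum to at most $7\theta tn$. Hence at least $|I|-t/3\ge t/2$ nodes $x\in I$ satisfy $|A_x|\ge(1-20\theta)n$. We call them \emph{exchangeable}. By~\eqref{eq:J}, an exchangeable node $x$ is heavy for no sheet. After removing from $A_x$ the nodes in the list of $x$, we thus have $A_x\subseteq N_H(x)$ and $|A_x|\ge(1-21\theta)\Delta$. In particular, the nodes of $A_x$ lie in distinct lists. By Lemma~\ref{lem:sheets}(d), $A_x$ contains at least $\delta^3\Delta^2/2$ non-edges of $H$.

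Call such a non-edge $yz$ \emph{admissible} if $w_\Gamma(y)+w_\Gamma(z)\le0.85$ for every sheet $\Gamma$. If it is not admissible, then by~\eqref{eq:weights} both $y$ and $z$ have weight more than $0.1$ for the same sheet. Suppose that $y\in A_x$ has weight more than $0.1$ for some sheet. Then $y$ has more than $0.1\Delta$ neighbors outside $P$, and so at least $0.09\Delta$ non-neighbors in $A_x$. There are fewer than ten such sheets for $y$, and for each of them $O(\delta^3\Delta)$ nodes have weight more than $0.1$. It follows that at least half of the non-edges at each node of $A_x$ are admissible.

Create $r$ tasks. The options of each are the admissible non-edges in the sets $A_x$ with $x$ exchangeable, so there are at least $\delta^3t\Delta^2/8$ of them. Selecting a non-edge $yz$ in $A_x$ means replacing $x$ by $y$ and $z$ in $I$. Two options conflict if they come from the same set $A_x$, or if a node of one is equal or $J$-adjacent to a node of the other. The sets $A_x$ are disjoint, so a node is in at most $\Delta$ options of a task. By~\eqref{eq:J}, an option conflicts with at most $4\Delta^2$ options of another task. As $r<3\theta t$, the probability in (P1) is $O(\delta/\Delta)$, and the fraction of options excluded in (P2) is $O(\delta)$. After this round, $I$ is a partial coloring of size $t$, and the pool is finished.

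\emph{The number of rounds.} A greedy round either finishes the pool or decreases $r$ by at least $|A|/(4n)\ge\max(r/12,\theta t/4)$. Hence all pools are finished after $T=O(\log(1/\delta))$ rounds. We choose $\delta$ so that $\delta T\le1/2000$.

\emph{Serving the tasks.} Options of distinct pools conflict if an edge of $H$ joins them. For each attached vertex $u$, let $w_u$ be equal to $1/(\zeta\Delta)$ on $L(N(u))$ and to $0$ elsewhere. We apply Lemma~\ref{lem:select} to all tasks of the round, with $\beta=1/2$, $\tau=\delta$ and the weight functions $w_\Gamma$, $w_P/\theta$ and $w_u$. The weight of an option is the sum of the weights of its nodes.

The functions $w_\Gamma$ sum to at most $2$ on an option. The other functions sum to $O(\xi/\theta+\xi/\zeta)=o(1)$, because a pool node has at most $2\xi\Delta$ neighbors outside the lists of its cluster. This gives (a). By (P1) and~\eqref{eq:weights},
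$$\langle\mu,w_\Gamma\rangle=O(\delta^3),\qquad\langle\mu,w_P/\theta\rangle\le8\xi/\theta,\qquad\langle\mu,w_u\rangle=O_\delta(\eta/\zeta),$$
where the last bound uses that a list has $O_\delta(\eta\Delta)$ pool nodes. This gives (b). A $\delta$-balanced selection blocks at most $8\delta\theta|P|$ nodes of $P$ from outside $K$, so (c) follows from (P2). Hence some $\delta$-balanced selection serves all tasks.

\emph{The outcome.} During the first $T$ rounds, $w_P$ stays below $o(1)+8\delta\theta T\le\theta$, which maintains our assumption on $B$. The nodes chosen from the pools have total weight at most $8\delta T\le1/2$ in each $w_u$, which gives the assertion on attached vertices.

Finally, consider a sheet $\Gamma$. The pool nodes heavy for $\Gamma$ form a clique of $J$, and none of them is ever removed from $I$. So over all rounds, at most one selected option contains such a node, and it has weight at most $0.85$. Every other selected option has weight at most $2\delta$, and these options add at most $10\delta$ per round. Thus $w_\Gamma(\psi_2)\le o(1)+0.85+10\delta T\le0.86$.
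\end{proof}

\subsection{Attached vertices, exceptional vertices and classes}

Both steps of this subsection use the following remark. Let $\psi$ be a partial coloring that colors $O_\delta(\eta\Delta)$ vertices of each cluster $K$. Since $O(\eta\Delta^2)$ edges of $G$ leave $K$,
\begin{equation}\label{eq:blocked}
\text{there are $O_\delta(\eta\Delta^2)$ edges of $H$ between $\psi$ and $L(K)$.}
\end{equation}
Call a sheet $\Gamma$ \emph{busy} if $w_\Gamma(\psi)>\delta$. Call a node $y$ \emph{risky} if $w_\Gamma(y)>\delta/2$ for some busy sheet $\Gamma$. By~\eqref{eq:blocked}, each cluster has $O_\delta(\eta\Delta)$ busy sheets, so each list has $O_\delta(\eta\Delta)$ nodes in busy sheets. Hence $O_\delta(\eta\Delta^2)$ edges join any given list to busy sheets, and
\begin{equation}\label{eq:risky}
\text{each list contains $O_\delta(\eta\Delta)$ risky nodes.}
\end{equation}

From now on, $\WW$ consists of the functions $w_\Gamma$ only. We will add to $\psi$ a $\delta$-balanced selection of options that have weight at most $\frac34$ for every sheet and at most $\delta$ for every busy sheet. The resulting partial coloring $\psi'$ then satisfies
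\begin{equation}\label{eq:update}
w_\Gamma(\psi')\le\max\bigl(w_\Gamma(\psi)+8\delta,\tfrac34+9\delta\bigr)\qquad\text{for every sheet }\Gamma.
\end{equation}

\begin{lemma}\label{lem:attached}
The partial coloring $\psi_2$ can be extended to the attached vertices so that the resulting partial coloring $\psi_3$ satisfies $w_\Gamma(\psi_3)\le0.86+8\delta$ for every sheet $\Gamma$.
\end{lemma}

\begin{proof}
Each attached vertex is a task. Its options are its nodes that are neither blocked nor risky with respect to $\psi_2$, with the uniform distribution. Adjacent nodes conflict. At least $\zeta\Delta/2$ neighbors of an attached vertex remain uncolored in this step. So under any selection, at least $\zeta\Delta/2-k-O_\delta(\eta\Delta)\ge\zeta\Delta/3$ of its options are free of conflicts. By Lemma~\ref{lem:sheets}(b), $\langle\mu,w_\Gamma\rangle=O(\eta/\zeta)=o(\zeta^2)$. Apply Lemma~\ref{lem:select} with $\beta=\zeta/3$ and $\tau=\delta$, and use~\eqref{eq:update}.
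\end{proof}

\begin{lemma}\label{lem:prepare}
There is a partial coloring $\psi_4$ such that
\begin{itemize}
\item[(a)] every uncolored vertex is an ordinary vertex of a cluster, and $O_\delta(\eta\Delta)$ vertices of each cluster are colored,
\item[(b)] $w_\Gamma(\psi_4)\le0.87$ for every sheet $\Gamma$, and
\item[(c)] each cluster has at least as many sheets disjoint from $\psi_4$ as it has uncolored vertices.
\end{itemize}
\end{lemma}

\begin{proof}
We extend $\psi_3$, and define busy sheets and risky nodes with respect to it. There are two kinds of tasks. Their options are partial colorings without nodes blocked by $\psi_3$, and they are distributed uniformly. Two options conflict if they meet the same list or are joined by an edge of $H$. The option of a class task colors only vertices that are not ordinary, and the option of an exceptional vertex colors at most one other vertex. So if $\psi$ is the union of $\psi_3$ and a selection, then $\psi$ colors $O_\delta(\eta\Delta)$ vertices of each cluster $K$. Below, $\psi$ is any such union in which the task under discussion is not served.

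\emph{Classes.} Consider a class of $K$ of size at least two, and let $S$ be the set of its non-exceptional vertices. If $S\neq\emptyset$, we create a task. Note that $|S|\le m$ and $\phi(S)\le\delta^2$. A \emph{candidate} is a set $\Gamma\cap L(S)$ that has $|S|$ nodes and total deficit at most $\delta\Delta$, where $\Gamma$ is a sheet. It is a partial coloring because $S$ is independent. The options are the candidates with no node blocked by $\psi_3$.

By Observation~\ref{obs:phi}, at most $\delta^2\Delta+O_\delta(m\eta\Delta)$ sheets of $K$ miss the list of some vertex of $S$. At most $\delta\Delta$ sheets violate the bound on the deficit. Moreover, $\psi$ blocks at most $2\delta^2\Delta+O_\delta(m\eta\Delta)$ nodes of $L(S)$. As $m\eta=o(1)$, at least $\Delta/2$ of the at most $2\Delta$ options are free of conflicts. Each node is used with probability at most $2/\Delta$. By the bound on the deficit, the weights $w_\Gamma$ sum to at most $\delta$ on each option.

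\emph{Exceptional vertices.} We create a task for each exceptional vertex $v\in K$. Note that $\phi(v)\ge\delta^2/m$, and so $\eta=o(\phi(v))$. The \emph{candidates} are
\begin{itemize}
\item $\Delta$ copies of $\{x\}$ for each free node $x\in L(v)$, and
\item all pairs $\{x,z\}$ of non-adjacent nodes in one sheet such that $x\in L(v)$ and $z$ is in the list of an ordinary vertex not colored by $\psi_3$.
\end{itemize}
The options are the candidates with no node that is risky or blocked by $\psi_3$. By Lemma~\ref{lem:sheets}(c), an option has weight at most $\frac34$ for every sheet. It has weight at most $\delta$ for every busy sheet.

A node $x\in L(v)$ in a sheet $\Gamma$ has $|\Gamma|-1-\Delta+\df(x)$ non-neighbors in $\Gamma$. So the number $\pi(x)$ of candidates containing $x$ differs from $\df(x)$ by at most $|K|-|\Gamma|+O_\delta(\eta\Delta)$. For a free node, $\pi(x)=\df(x)$. In both cases $\pi(x)\le\Delta$. Lemma~\ref{lem:sheets}(e) gives
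\begin{equation}\label{eq:pi}
\sum_{x\in L(v)}|\pi(x)-\df(x)|=O_\delta(\eta\Delta^2).
\end{equation}
In particular, there are at most $2\phi(v)\Delta^2$ candidates.

Let $h\le\Delta/4$ be the number of neighbors of $v$ outside $K$. These neighbors block at most $h$ nodes of $L(v)$ in $\psi$. Every deficit in $L(v)$ lies between $h$ and $\Delta$, so the other nodes of $L(v)$ have total deficit at least
$$\max\bigl(\phi(v)\Delta^2-h\Delta,\ (c-h)h\bigr)\ge\phi(v)\Delta^2/3.$$
Of these nodes, $O_\delta(\eta\Delta)$ are risky or blocked from inside $K$. By~\eqref{eq:blocked} and~\eqref{eq:risky}, there are $O_\delta(\eta\Delta^2)$ nodes $z\in L(K\setminus\{v\})$ that are risky, blocked by $\psi$, or in the list of a vertex colored by $\psi$. Each of them lies in at most one candidate. Together with~\eqref{eq:pi}, this shows that at least $\phi(v)\Delta^2/4$ options are free of conflicts. It also follows that this task uses a given node of $L(v)$ with probability $O_\delta(m/\Delta)$, and any other given node with probability $O_\delta(m/\Delta^2)$.

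\emph{Serving the tasks.} We apply Lemma~\ref{lem:select} with $\beta=1/8$ and $\tau=\delta$. Condition (a) is clear, and (c) was checked above. For (b), fix a sheet $\Gamma$. By Lemma~\ref{lem:sheets}(b), and since its cluster has $O_\delta(\eta\Delta)$ vertices that are not ordinary, $O_\delta(\eta\Delta^2)$ edges join $\Gamma$ to the lists of vertices that are not ordinary. Each node of such a list is used with probability $O_\delta(m/\Delta)$. A node of an ordinary vertex is used with total probability $O_\delta(\eta\Delta\cdot m/\Delta^2)$, and $O(\Delta^2)$ edges leave $\Gamma$. Therefore $\langle\mu,w_\Gamma\rangle=O_\delta(m\eta)=o(1)$.

Let $\psi_4$ be the union of $\psi_3$ and the resulting selection. Assertion (a) is clear, and (b) follows from~\eqref{eq:update}. For (c), suppose that $u$ sheets of $K$ meet $\psi_4$. No sheet meets $\psi_3$, and each selected option meets at most one sheet. Charge the option of a class to that class, and charge a pair $\{x,z\}$ to the class of the ordinary vertex colored by $z$. The charged classes are distinct and completely colored. They also differ from the $t_K$ classes colored from the pool. Hence at most $c-t_K-u\le s_K-u$ classes contain an uncolored vertex, and each of them is a single vertex.
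\end{proof}

\subsection{Putting things together}

It remains to assign the unused sheets to the uncolored vertices. We follow the argument of Erd\H{o}s and Spencer~\cite{ES91} for Latin transversals; Coulson and Perarnau~\cite{CP19} used switchings in a similar way in dense bipartite graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi_4$ from Lemma~\ref{lem:prepare}. The \emph{rows} of a cluster $K$ are its $(1+o(1))\Delta$ uncolored vertices. Choose equally many sheets of $K$ disjoint from $\psi_4$ as its \emph{columns}. A row $v$ and a column $\Gamma$ of $K$ form a \emph{cell}. The cell is \emph{open} if $\Gamma$ contains a node of $L(v)$ that is not blocked by $\psi_4$, and we then identify it with this node.

Each row has $\phi(v)<\delta^2$. By Observation~\ref{obs:phi} and Lemma~\ref{lem:prepare}(a), all but $4\delta^2\Delta$ cells of a row are open. By Lemmas~\ref{lem:sheets}(a) and~\ref{lem:prepare}(b), all but $0.88\Delta$ cells of a column are open.

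A \emph{transversal} is a set of cells with exactly one cell in each row and each column of each cluster. To \emph{switch} two of its cells $(v,\Gamma)$ and $(v',\Gamma')$ in the same cluster is to replace them by $(v,\Gamma')$ and $(v',\Gamma)$. The switch is \emph{valid} if both new cells are open. By the previous paragraph, every cell of every transversal has a valid switch with at least $0.11\Delta$ other cells. Repeatedly switching away cells that are not open, we see that some transversal has only open cells. Let $M$ be a uniformly random such transversal.

For each edge $xy$ of $H$ that joins open cells in distinct columns, let $A_{xy}$ be the event that $x,y\in M$. If none of these events occurs, then $\psi_4\cup M$ is a coloring of $G$. Such an edge leaves the sheets of both its ends. Hence at most $\delta^2\Delta^2$ of these edges have an end in a given row, since $\phi(v)<\delta^2$. The same bound holds for a column by Lemma~\ref{lem:sheets}(b). Let $\EE_{xy}$ be the set of events whose edge has an end in the row or the column of $x$ or of $y$. Then $|\EE_{xy}|\le d$, where $d=4\delta^2\Delta^2$.

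Fix a set $\EE'$ of events disjoint from $\EE_{xy}$. Let $\mathcal M$ be the set of transversals of open cells for which no event of $\EE'$ occurs, and consider a member of $\mathcal M$ containing $x$ and $y$. Choose two distinct cells $x'$ and $y'$ of it, different from $x$ and $y$, so that the switches of $x$ with $x'$ and of $y$ with $y'$ are valid. There are at least $(\Delta/10)^2$ choices. Perform both switches. Each new cell lies in the row or the column of $x$ or of $y$, so the result belongs to $\mathcal M$. Moreover, the cells of the result in these rows and columns determine $x'$ and $y'$, and thus the original transversal. Consequently,
$$\Pr[A_{xy}\mid M\in\mathcal M]\le\frac{100}{\Delta^2}\le\frac1{4d}.$$
By Theorem~\ref{thm:LLL}, some choice of $M$ avoids all the events. Since the cover $H$ was arbitrary, $\chidp(G)\le\Delta+1-k$.
\end{proof}

\end{document}
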